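\documentclass{llncs}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\cross}{cr}
\newcommand{\F}{\mathbb F_2}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}
\let\doendproof\endproof
\renewcommand{\endproof}{\qed\doendproof}

\title{A Hanani-Tutte Theorem for All Surfaces:\\ Transitivity from Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The strong Hanani-Tutte theorem holds in the plane, the projective plane and the torus, but it fails on orientable surfaces of genus at least four. We prove a version that holds on every closed surface, orientable or not. A graph embeds in a surface~$S$ if and only if it has a drawing on~$S$ in which independent edges cross evenly, both on~$S$ and in every double cover of~$S$. The proof rests on an identity that expresses the failure of transitivity at the vertices through the homology classes of the crossings. We also answer a question of Erickson, and we show that crossings of adjacent edges can be removed on every surface unless they are homologically essential.
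\end{abstract}

\section{Introduction}

Much of the algebraic theory of planarity starts from one fact. Call a drawing a \emph{Hanani-Tutte drawing} if every two independent edges, that is, edges with no common endpoint, cross an even number of times. By the strong Hanani-Tutte theorem~\cite{cho,tut}, only planar graphs have such a drawing in the plane. It is a long-standing aim to characterize embeddability in other surfaces in the same manner; see Schaefer's survey~\cite{sch}.

The weak theorem, which assumes even crossings for adjacent edges as well, is true on all surfaces~\cite{cn,pss}. An even drawing, however, already displays the rotation system of the embedding. The point of the strong theorem is that it produces a rotation system where none is given. The strong theorem has been proved for the projective plane~\cite{ckppt,psst} and, by an extensive case analysis, for the torus~\cite{fps}. Fulek and Kyn\v{c}l~\cite{fk} refuted it for every orientable surface of genus at least~$4$. They also showed that the unified theorem~\cite{fkp}, which keeps the rotation at each vertex whose edges cross each other evenly, fails already on the torus. They then asked which stronger hypotheses would give a theorem for all surfaces. One proposal, due to Erickson, is that any two adjacent edges lie in a disk. Another is that only adjacent edges cross at all.

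Level planarity suggests where to look for the obstruction. Randerath et al.~\cite{ran} describe a level planar drawing by one Boolean variable for each pair of vertices on a level. They state that the transitivity constraints on these variables can be dropped. Br\"uckner, Rutter and Stumpf~\cite{brs} showed that this statement is equivalent to the strong Hanani-Tutte theorem for level planarity~\cite{fpss}; see~\cite{fprs} for a gap in its original proof.

On a surface, the objects to be ordered are the edges around each vertex~$v$. An order is given by variables $t_v(e,f)\in\{0,1\}$ that satisfy
\begin{align}
 t_v(e,f) &\ne t_v(f,e), \label{eq:consistent}\\
 t_v(e,f)=t_v(f,g)=1 &\ \Rightarrow\ t_v(e,g)=1 \label{eq:transitive}
\end{align}
for distinct edges $e,f,g$ at~$v$. A Hanani-Tutte drawing yields an assignment that satisfies~\eqref{eq:consistent} and determines the intersection numbers of all cycles, but it may violate~\eqref{eq:transitive}. We ask why transitivity can be restored in the plane, and what prevents this on other surfaces.

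\subsubsection*{Contribution.}

We prove that a graph embeds in a closed surface~$S$ if and only if it has a Hanani-Tutte drawing on~$S$ whose lift to every double cover of~$S$ is again a Hanani-Tutte drawing (Theorem~\ref{thm:main}). If $S$ has Euler genus~$h$, then it suffices to inspect $h$ covers. On the sphere there is nothing to inspect, and we recover the classical strong theorem. Adjacent edges may cross oddly, so the drawing need not display the rotation system of any embedding.

The proof has two steps. We count the violations of~\eqref{eq:transitive} by a trilinear form~$\Theta$ on the cycle space. Section~\ref{sec:covers} computes~$\Theta$ from the homology classes of the crossings, which are precisely what the double covers detect. Section~\ref{sec:restore} shows that $\Theta=0$ implies embeddability. For $2$-connected graphs, the embedding has the same mod~$2$ intersection numbers of cycles as the drawing. For these graphs we also obtain the conclusion of the unified theorem on every orientable surface.

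Section~\ref{sec:consequences} returns to the two proposals above. We answer Erickson's question in the negative, and show that the answer becomes positive when any two \emph{crossing} edges lie in a disk. For drawings in which only adjacent edges cross, we obtain an embedding on every surface under a condition of constant face-width type. We do not settle that question in full, nor the original strong theorem on the surfaces where it is open.

The two routine lemmas marked with $(\star)$ are proved in the appendix. Apart from basic surface topology, the proof of the main theorem uses one external result, a theorem on tournaments~\cite{bilt}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a graph $G=(V,E)$, let $E_v$ be the set of edges at the vertex~$v$. A \emph{surface} is compact, connected and has no boundary. In a drawing, edges are simple arcs that avoid all other vertices. Their interiors meet in finitely many proper crossings, and no three edges cross in one point. We write $\cross(e,f)$ for the number of crossings of $e$ and~$f$. A vertex is \emph{even} if any two edges at it cross evenly. Homology and all linear algebra are over~$\F$, and crossing counts are read modulo~$2$. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

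A \emph{cycle} is an edge set in which all degrees are even, viewed as a vector $x\in\F^E$. The cycles form the space~$Z(G)$. In a drawing on a surface~$S$, each cycle $x$ has a class $\bar x\in H_1(S)$. The \emph{form of the drawing} is the bilinear form $(x,y)\mapsto\bar x\cdot\bar y$ on $Z(G)$, where the dot denotes the intersection form of~$S$.

The intersection form of~$S$ is symmetric and nondegenerate. Its dimension is the Euler genus of~$S$, and it is alternating exactly if $S$ is orientable. These two invariants classify both the surfaces and the nondegenerate symmetric forms over~$\F$. Hence every symmetric form~$Q$ determines a surface~$S(Q)$, whose intersection form is $Q$ modulo its radical. Orthogonal sums of forms correspond to connected sums of surfaces.

Call $S'$ a \emph{summand} of~$S$ if $S\cong S'\#S''$ for some surface~$S''$. A graph that embeds in a summand of~$S$ embeds in~$S$. Since a nondegenerate subspace is always an orthogonal summand, we have the following facts.
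\begin{itemize}
\item If $U$ is a subspace, then $S(Q|_U)$ is a summand of $S(Q)$.
\item If $Q$ is the form of a drawing on~$S$, then $S(Q)$ is a summand of~$S$. For a cellular embedding we have $S(Q)\cong S$.
\end{itemize}

Given a drawing, choose for each vertex $v$ a small disk $D_v$ that meets the drawing only in crossing-free initial segments of the edges in~$E_v$. Choose an orientation of~$D_v$ and a starting point on its boundary. This gives a linear order $<_v$ on~$E_v$. Suppose that two systems of closed curves pass through~$v$ along disjoint sets $A$ and $B$ of edge ends. Then $v$ contributes
\begin{equation}\label{eq:local}
 \sum_{a\in A,\ b\in B}[a<_v b]
\end{equation}
to their intersection number. Indeed, for $|A|=|B|=2$ this sum is $1$ exactly if $A$ and $B$ alternate around~$v$, and the general case follows by additivity.

\section{Even Crossings in Double Covers}\label{sec:covers}

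We first turn a Hanani-Tutte drawing into a rotation system without transitivity. We then relate its non-transitive triples to the double covers.

\myparagraph{Schemes}
A \emph{scheme} $(t,s)$ of~$G$ consists of a vector $s\in\F^E$ and a tournament $t_v$ on $E_v$ for each vertex~$v$. We write $t_v(e,f)=1$ if $t_v$ has the arc $e\to f$, and $t_v(e,f)=0$ otherwise. In particular, $t_v(e,e)=0$. The scheme is \emph{transitive} if all its tournaments are. For $x,y,z\in Z(G)$ define
\begin{align}
 Q(x,y)&=\sum_{v\in V}\ \sum_{e,f\in E_v}t_v(e,f)\,x_ey_f+\sum_{e\in E}s_e\,x_ey_e,\label{eq:Q}\\
 \Theta_v(x,y,z)&=\sum_{e,f,g\in E_v}\big[\{e,f,g\}\text{ spans a directed triangle of }t_v\big]\,x_ey_fz_g,\label{eq:Theta}
\end{align}
and let $\Theta=\sum_v\Theta_v$. Each $\Theta_v$ is trilinear and symmetric, and it vanishes when two of its arguments agree on~$E_v$. It therefore vanishes whenever the restrictions of $x,y,z$ to $E_v$ are linearly dependent.

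A Hanani-Tutte drawing \emph{induces} a scheme. For distinct $e,f\in E_v$ put
\[
 t_v(e,f)=[e<_vf]+\cross(e,f).
\]
For $e=uv$ put $s_e=1$ if the orientation of $D_u$, carried along~$e$, agrees with that of~$D_v$, and put $s_e=0$ otherwise. The next lemma is of a familiar kind; compare the overlap matrix of Mohar~\cite{moh}.

\begin{lemma}\label{lem:form}
The form of a Hanani-Tutte drawing is the form $Q$ of its induced scheme. Every transitive scheme of a connected graph is induced by a cellular embedding in~$S(Q)$.
\end{lemma}

\begin{proof}
Replace each edge $e$ by two parallel copies $e^1,e^2$ that do not cross each other. Draw $x$ along the first copies and $y$ along the second ones. Independent edges contribute nothing to $\bar x\cdot\bar y$. By~\eqref{eq:local}, distinct edges $e\in x$ and $f\in y$ with a common vertex~$v$ contribute $\cross(e,f)+[e<_vf]=t_v(e,f)$. An edge $e=uv$ that lies in both cycles contributes $[e^1<_ue^2]+[e^1<_ve^2]=s_e$. This gives~\eqref{eq:Q}.

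A transitive scheme orders each set $E_v$ linearly. Take a disk for each vertex and attach a band for each edge according to these orders, twisting the band of~$e$ exactly if $s_e=0$. Capping all boundary circles gives a cellular embedding that induces the scheme~\cite{mt}. Its form is~$Q$, so its surface is~$S(Q)$.
\end{proof}

\myparagraph{Crossing Classes}
Let $e,f$ be distinct edges of a Hanani-Tutte drawing. If they are adjacent, their common vertex is the \emph{base} of both. Otherwise, choose any endpoint of each as its base. Let $e_f$ be the mod~$2$ sum, over all crossings $p$ of $e$ and~$f$, of the subarc of $e$ from its base to~$p$. If $\cross(e,f)$ is even, then $e_f$ is the same for either endpoint of~$e$ as base, and it contains neither endpoint.

The chain $\Lambda(e,f)=e_f+f_e$ has no boundary, since either the two bases coincide or the number of crossings is even. We call its homology class $\lambda(e,f)\in H_1(S)$ the \emph{crossing class} of $e$ and~$f$. Put $\lambda(e,e)=0$ and $\lambda(x,y)=\sum_{e,f}\lambda(e,f)\,x_ey_f$.

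Double covers of~$S$ correspond to linear maps $\alpha\colon H_1(S)\to\F$. A closed curve lifts to closed curves exactly if $\alpha$ vanishes on its class. The \emph{lift} of a drawing is its preimage in the cover, a drawing of a graph with $2|V|$ vertices.

\begin{lemma}[$\star$]\label{lem:lift}
The lift of a Hanani-Tutte drawing to the double cover given by~$\alpha$ is a Hanani-Tutte drawing if and only if $\alpha(\lambda(e,f))=0$ for all edges $e,f$.
\end{lemma}

The following identity is the link between crossings and transitivity. The double counting in its proof is reminiscent of the formula of Mellor and Melvin~\cite{mm} for the triple linking number.

\begin{lemma}\label{lem:identity}
In every Hanani-Tutte drawing, all cycles $x,y,z$ satisfy
\begin{equation}\label{eq:identity}
 \Theta(x,y,z)=\lambda(x,y)\cdot\bar z+\lambda(y,z)\cdot\bar x+\lambda(z,x)\cdot\bar y.
\end{equation}
\end{lemma}

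\begin{proof}
Replace each edge by three parallel copies that do not cross each other. Let $X$, $Y$ and $Z$ consist of the first copies of the edges of~$x$, the second copies of those of~$y$, and the third copies of those of~$z$. Copies of distinct edges inherit their crossing parity, their crossing class and their order at a common vertex. Copies of the same edge have $\Lambda=0$. Note that two copies that cross oddly have exactly one common vertex.

We compute $\lambda(x,y)\cdot\bar z$ by intersecting $Z$ with $\Lambda(e,f)$ for all $e\in X$ and $f\in Y$. The chain $\Lambda(e,f)$ meets a vertex only if $\cross(e,f)$ is odd. It then passes once through the common vertex, along $e$ and~$f$. Write $|e_f\cap g|$ for the number of crossings of $e$ and~$g$ that lie on~$e_f$. By~\eqref{eq:local}, the triple $(e,f,g)\in X\times Y\times Z$ contributes
\[
 |e_f\cap g|+|f_e\cap g|+\sum_{v}\cross(e,f)\big([e<_vg]+[f<_vg]\big).
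\]
Here and below, $v$ ranges over the common vertices of $e$, $f$ and~$g$. The contributions of this triple to the other two terms of~\eqref{eq:identity} arise by permuting $e,f,g$ cyclically.

Two of the resulting terms count points on~$e$. We claim that
\begin{equation}\label{eq:pairs}
 |e_f\cap g|+|e_g\cap f|=\sum_v\cross(e,f)\cross(e,g).
\end{equation}
Consider a crossing $p$ of $e$ with~$f$ and a crossing $q$ of $e$ with~$g$. The first term counts the pair $(p,q)$ if $q$ lies between the base of $e_f$ and~$p$. The second counts it if $p$ lies between the base of $e_g$ and~$q$. So each pair is counted once if the two bases are the same end of~$e$, and an even number of times if they are not. If $\cross(e,f)$ or $\cross(e,g)$ is even, we may take the bases to be the same, and both sides of~\eqref{eq:pairs} vanish. If both are odd, the bases are the same exactly if $e,f,g$ have a common vertex. This proves the claim.

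Thus a triple contributes only through its common vertices. Fix such a vertex~$v$ and put
\begin{align*}
 a&=\big(\cross(f,g),\ \cross(g,e),\ \cross(e,f)\big),\\
 o&=\big([f<_vg],\ [g<_ve],\ [e<_vf]\big).
\end{align*}
The contribution of $(e,f,g)$ at $v$ to the right-hand side of~\eqref{eq:identity} is
\[
 \sum_{i<j}a_ia_j+\sum_{i}a_i\Big(1+\sum_{j\ne i}o_j\Big)=P(o+a)+P(o),
\]
where $P(b)=1+\sum_ib_i+\sum_{i<j}b_ib_j$. On $\F^3$ we have $P(b)=[b_1=b_2=b_3]$. Hence $P(o)=0$, because $<_v$ is a linear order. Moreover, $o+a=(t_v(f,g),t_v(g,e),t_v(e,f))$. The contribution is therefore $1$ exactly if $e,f,g$ span a directed triangle at~$v$.

Finally, two copies of one edge relate in the same way to any other edge, and three copies of one edge are linearly ordered. So directed triangles come only from three distinct edges of~$G$, and the total is $\Theta(x,y,z)$.
\end{proof}

The condition in Lemma~\ref{lem:lift} is linear in~$\alpha$. Together, the two lemmas give the following.

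\begin{theorem}\label{thm:covers}
Let $\Gamma$ be a Hanani-Tutte drawing on~$S$, and let $\alpha_1,\dots,\alpha_h$ be a basis of the dual space of $H_1(S)$. The lifts of~$\Gamma$ to the double covers given by $\alpha_1,\dots,\alpha_h$ are all Hanani-Tutte drawings if and only if all crossing classes vanish. In this case $\Theta=0$.
\end{theorem}

\section{Restoring Transitivity}\label{sec:restore}

We now show that $\Theta=0$ implies embeddability. This condition only says that the local forms $\Theta_v$ cancel. In a $2$-connected graph, cancellation turns out to be possible only across a separation pair, where both tournaments can be repaired together. Cut vertices are treated afterwards.

\myparagraph{Switching}
To \emph{switch} an element of a tournament is to reverse all arcs at it. A \emph{switching} of a tournament is the result of any number of such steps. For each $r\in E_v$ there is exactly one switching of~$t_v$ in which $r$ is a source, and exactly one in which it is a sink. Let $t_v^r$ be the restriction of the former to $E_v\setminus\{r\}$. Switching the source of a transitive tournament turns it into the sink. So the transitive switchings of a linear order are its cyclic shifts.

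A \emph{diamond} at~$v$ is a set of four edges of~$E_v$ that contains an odd number of directed triangles of~$t_v$.

\begin{lemma}[$\star$]\label{lem:switch}
Switching $t_v$ changes neither the diamonds at~$v$ nor the forms $Q$ and $\Theta_v$ on~$Z(G)$. If $e_0,\dots,e_3\in E_v$ are distinct and the cycle $x_i$ meets $E_v$ in $\{e_0,e_i\}$ for $i=1,2,3$, then $\Theta_v(x_1,x_2,x_3)=1$ if and only if $\{e_0,\dots,e_3\}$ is a diamond.
\end{lemma}

In particular, the diamonds that contain~$r$ correspond to the directed triangles of~$t_v^r$.

A \emph{module} of a tournament is a set $M$ such that each element outside~$M$ has arcs to all of~$M$ or from all of~$M$. A tournament is \emph{indecomposable} if no proper subset with at least two elements is a module. Call a vertex $v$ of degree at least~$4$ \emph{prime} if $t_v^r$ is indecomposable for every $r\in E_v$. We use the following result of Boussa\"iri, Ille, Lopez and Thomass\'e.

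\begin{proposition}[\cite{bilt}]\label{prop:bilt}
Let $T$ and $T'$ be tournaments on the same set in which the same $3$-element subsets span directed triangles. If $T$ is indecomposable, then $T'$ equals $T$ or arises from $T$ by reversing all arcs.
\end{proposition}

\begin{lemma}\label{lem:prime}
Let $v$ be prime, and let $E_v$ be partitioned into sets $X,Y$ with $|X|,|Y|\ge2$. Then some diamond at~$v$ has two edges in~$X$ and two in~$Y$.
\end{lemma}

\begin{proof}
Suppose not, and let $r\in Y$. Then no directed triangle of $t_v^r$ has exactly two elements in~$X$. Let $M$ be a strong component of the subtournament $t_v^r[X]$. Suppose that some $f\in Y\setminus\{r\}$ has both out-neighbors and in-neighbors in~$M$. Then there is an arc from an out-neighbor to an in-neighbor, which gives a forbidden triangle. The elements of $X\setminus M$ also treat all of $M$ alike, as $M$ is a strong component. So $M$ is a module of~$t_v^r$. It is a proper subset because $|Y|\ge 2$, and hence $|M|=1$.

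Therefore $t_v^r[X]$ is transitive for every $r\in Y$. It follows that no diamond has three or four edges in~$X$. By symmetry, none has three or four edges in~$Y$. So there is no diamond at all, and $t_v^r$ is transitive. It has at least three elements, and two consecutive ones form a module. This is a contradiction.
\end{proof}

\myparagraph{Biconnected Graphs}
Let $G$ be $2$-connected and let $u\ne v$ be vertices. A \emph{$\{u,v\}$-bridge} is either the edge~$uv$, or the set of all edges with an endpoint in a given component of $G-\{u,v\}$. Each bridge contains a path from $u$ to~$v$.

\begin{lemma}\label{lem:pair}
Let $G$ be $2$-connected, with a scheme such that $\Theta=0$.
\begin{enumerate}
\item[(a)] For every diamond at~$v$ there is a vertex $u\ne v$ such that the edges of the diamond lie in four different $\{u,v\}$-bridges.
\item[(b)] For any four internally disjoint paths from $u$ to~$v$, their edges at~$u$ form a diamond if and only if their edges at~$v$ do.
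\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\{e_0,\dots,e_3\}$ be a diamond at~$v$. Form a connected graph $G'$ from $G-v$ by adding each $e_i$ as a pendant edge, with a new leaf $\ell_i$ in place of~$v$. Let $T$ be any tree in~$G'$ whose leaves are exactly $\ell_0,\dots,\ell_3$. For $i=1,2,3$, the path in $T$ from $\ell_0$ to $\ell_i$ gives a cycle $x_i$ of~$G$. By Lemma~\ref{lem:switch} we have $\Theta_v(x_1,x_2,x_3)=1$.

If $w\ne v$ is incident to at most three edges of~$T$, then the restrictions of $x_1,x_2,x_3$ to $E_w$ lie in a space of dimension at most~$2$. So $\Theta_w(x_1,x_2,x_3)=0$. As $\Theta=0$, every such tree $T$ has a vertex~$u$ of degree~$4$, and thus consists of four legs that meet at~$u$.

Fix $T$ and~$u$, and suppose that two of the leaves are connected in $G'-u$. Then some path in $G'-u$ joins two different legs and is internally disjoint from~$T$. Add this path to~$T$, and delete the part of one of these two legs between $u$ and the end of the path. The result is a tree with the same leaves and maximum degree~$3$, a contradiction. So the four leaves lie in different components of $G'-u$, which proves~(a).

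(b) Let $P_0,\dots,P_3$ be the paths and let $x_i=P_0+P_i$. Only $u$ and $v$ contribute to $\Theta(x_1,x_2,x_3)=0$. Now apply Lemma~\ref{lem:switch}.
\end{proof}

The reduction to prime pieces in the next proof is similar in spirit to the use of split decompositions in proofs of Naji's theorem on circle graphs~\cite{gl,tra}.

\begin{lemma}\label{lem:repair}
Let $G$ be $2$-connected, with a scheme $(t,s)$ such that $\Theta=0$. Then $G$ has a transitive scheme $(t',s)$ with the same form~$Q$. Moreover, $t'_v$ is a switching of~$t_v$ whenever $t_v$ has a transitive switching.
\end{lemma}

\begin{proof}
We use induction on the integer $\sum_v\max(\deg v-3,0)$. If it is zero, then every tournament has at most three elements, and it becomes transitive when we make one element a source. So assume that some vertex has degree at least~$4$. By Lemma~\ref{lem:switch}, we may switch freely.

\smallskip\noindent\textbf{Case 1.} Some vertex $v$ of degree at least $4$ is not prime.

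Let $M$ be a proper module of some $t_v^r$ with $|M|\ge2$, and let $N=E_v\setminus M$. Then $|N|\ge2$. Make $r$ a source, and then switch suitable elements of~$N$ so that all arcs between $M$ and $N$ point to~$N$.

Split $v$ into a vertex $v'$ incident to~$M$ and a vertex $v''$ incident to~$N$, and join them by a new edge~$n$ with $s_n=1$. Let $t_{v'}$ be $t_v[M]$ with $n$ added as a sink. Let $t_{v''}$ be $t_v[N]$ with $n$ added as a source. The new graph is $2$-connected, and the induction parameter drops by one. Its cycles correspond to those of~$G$ through
\[
 x_n=\sum_{e\in M}x_e=\sum_{e\in N}x_e.
\]
No directed triangle is created or destroyed, so $\Theta$ is unchanged. In~\eqref{eq:Q}, the arcs from $M$ to $N$ contributed $x_ny_n$. They are replaced by the arcs into~$n$, the arcs out of~$n$, and the term of~$s_n$. Each of these three contributes $x_ny_n$. So $Q$ is unchanged as well.

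By induction we obtain a transitive scheme of the new graph. Shift its orders cyclically so that $n$ is last at~$v'$ and first at~$v''$. Order $E_v$ by listing $M$ as at~$v'$ and then $N$ as at~$v''$. The computation above shows that the resulting transitive scheme of~$G$ has the form~$Q$.

For the last assertion, suppose that $t_v$ has a transitive switching. Then so do $t_{v'}$ and $t_{v''}$, since they are isomorphic to subtournaments of~$t_v$. By induction, the new order at~$v'$ is a switching of~$t_{v'}$. Both have $n$ as a sink, so they are equal. The same argument applies at~$v''$. Hence the new order at~$v$ is a switching of the original tournament.

\smallskip\noindent\textbf{Case 2.} Every vertex of degree at least $4$ is prime.

Let $v$ be such a vertex. By Lemma~\ref{lem:prime} there is a diamond at~$v$. By Lemma~\ref{lem:pair}(a) there is a vertex~$u$ with at least four $\{u,v\}$-bridges. Then $u$ has degree at least~$4$ and is prime too.

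We claim that every $\{u,v\}$-bridge has only one edge at~$v$. Otherwise, some component $K$ of $G-\{u,v\}$ is joined to~$v$ by a set $X$ of at least two edges. The set $Y=E_v\setminus X$ has at least three edges. By Lemma~\ref{lem:prime}, some diamond has two edges in each of $X$ and~$Y$. By Lemma~\ref{lem:pair}(a), its edges lie in four different $\{u',v\}$-bridges for some vertex~$u'$. To separate the two edges of~$X$, the vertex $u'$ must lie in~$K$. But the other two edges end in the connected graph $G-v-K$, so they are then not separated. This proves the claim. By symmetry, every bridge also has only one edge at~$u$.

We may therefore regard $t_u$ and $t_v$ as tournaments on the set of bridges. A cycle uses the edge of a bridge at~$u$ exactly if it uses the edge of that bridge at~$v$. By Lemma~\ref{lem:pair}(b), the tournaments $t_u$ and $t_v$ have the same diamonds. Make the same bridge~$r$ a source of both. Then $t_u^r$ and $t_v^r$ have directed triangles on the same triples. By Proposition~\ref{prop:bilt}, they are equal or reverses of each other.

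Choose a set of pairs of bridges whose reversal makes $t_v^r$ transitive. Reverse these pairs in both $t_u$ and~$t_v$. The two changes cancel in~\eqref{eq:Q}, so $Q$ is preserved. The two tournaments have directed triangles on the same triples, both before and after the change. So $\Theta_u+\Theta_v=0$ at both times, and $\Theta$ remains zero. Now $v$ is no longer prime, and Case~1 applies. Since $u$ and $v$ had diamonds, the last assertion of the lemma demands nothing of them.
\end{proof}

\begin{theorem}\label{thm:biconnected}
Let $\Gamma$ be a Hanani-Tutte drawing of a $2$-connected graph~$G$ on a surface~$S$, with $\Theta=0$. Then $G$ has an embedding in~$S$ with the same form as~$\Gamma$. If $S$ is orientable, the embedding can be chosen so that all even vertices of~$\Gamma$ keep their rotations.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:repair} and~\ref{lem:form}, $G$ has an embedding with form~$Q$ in $S(Q)$, which is a summand of~$S$. If $S$ is orientable, orient all disks $D_v$ coherently, so that $s_e=1$ for every edge. At an even vertex, $t_v$ is the order~$<_v$. So $t'_v$ is a cyclic shift of this order, and it describes the same rotation.
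\end{proof}

\myparagraph{Cut Vertices}
Cycles in different blocks may intersect oddly at a cut vertex. We therefore cannot simply add up the surfaces of the blocks. Instead, we redraw each leaf block at its cut vertex. The argument is related to the block additivity of Hanani-Tutte drawings due to Schaefer and \v{S}tefankovi\v{c}~\cite{ss}.

\begin{lemma}\label{lem:blocks}
Let $G$ be any graph, with a Hanani-Tutte drawing such that $\Theta=0$. Then $G$ embeds in $S(Q)$, where $Q$ is the form of the drawing.
\end{lemma}

\begin{proof}
We use induction on the number of edges. The statement is trivial without edges, and the hypothesis passes to subgraphs. Write $G=B\cup G_0$, where $B$ is a block with at least one edge and $B\cap G_0$ is a single vertex~$v$. By induction, $G_0$ embeds in $S_0=S(Q|_{Z(G_0)})$. If $B$ is a single edge, we add it as a pendant edge and are done.

So let $B$ be $2$-connected. By Theorem~\ref{thm:biconnected}, it has an embedding with form $Q|_{Z(B)}$. In this embedding, let $R$ be a thin closed neighborhood of the connected graph $B_1=B-v$. Capping the boundary circles of~$R$ gives a cellular embedding of $B_1$ in $S_1=S(Q|_{Z(B_1)})$. Each edge of~$B$ at~$v$ crosses the boundary of~$R$ once. Let $C_0,\dots,C_k$ be the boundary circles that are crossed.

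Join the cap of $C_0$ to the caps of $C_1,\dots,C_k$ by $k$ tubes. The caps and tubes form one connected region, in which we can place $v$ and complete its edges without crossings. Each tube may be attached with or without a twist. So $B$ embeds in $S_1\#S_2$ for \emph{every} surface $S_2$ of Euler genus~$2k$. Taking a connected sum at faces incident to~$v$, we see that $G$ embeds in $S_0\#S_1\#S_2$ for every such~$S_2$. It remains to find one choice of $S_2$ for which this surface is a summand of~$S(Q)$.

Choose complements $U_0\subseteq Z(G_0)$ and $U_1\subseteq Z(B_1)$ of the radicals of the restricted forms. The graphs $G_0$ and $B_1$ are vertex-disjoint, so their cycle spaces are orthogonal by~\eqref{eq:Q}. Hence $U=U_0\oplus U_1$ is nondegenerate and $S(Q|_U)\cong S_0\#S_1$.

For $1\le i\le k$, let $c_i\in Z(B_1)$ be the cycle that is homologous to $C_i$ in~$R$. It is orthogonal to $Z(B_1)$, because $C_i$ is disjoint from~$B_1$. So it is orthogonal to~$U$. Let $y_i\in Z(B)$ consist of an edge that crosses~$C_0$, an edge that crosses~$C_i$, and a path in~$B_1$. Counting crossings in the embedding of~$B$ gives $Q(c_i,y_j)=[i=j]$.

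Subtract from each $y_j$ its orthogonal projection to~$U$. This does not change $Q(c_i,y_j)$. Now $c_1,\dots,c_k,y_1,\dots,y_k$ are orthogonal to~$U$, and their Gram matrix
\[
 \begin{pmatrix}0&I\\ I&*\end{pmatrix}
\]
is invertible. They span a nondegenerate subspace $U_2$ of dimension~$2k$. For $S_2=S(Q|_{U_2})$, the surface $S_0\#S_1\#S_2\cong S(Q|_{U\oplus U_2})$ is a summand of~$S(Q)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every graph $G$ and every surface $S$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ embeds in~$S$.
\item[(ii)] $G$ has a Hanani-Tutte drawing on~$S$ whose lift to every double cover of~$S$ is a Hanani-Tutte drawing.
\item[(iii)] $G$ has a Hanani-Tutte drawing on~$S$ in which all crossing classes vanish.
\item[(iv)] $G$ has a Hanani-Tutte drawing on~$S$ with $\Theta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
An embedding lifts to embeddings, so (i) implies~(ii). Theorem~\ref{thm:covers} shows that (ii) implies~(iii) and that (iii) implies~(iv). Given~(iv), Lemma~\ref{lem:blocks} embeds $G$ in $S(Q)$, which is a summand of~$S$.
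\end{proof}

\section{Consequences}\label{sec:consequences}

We apply Theorem~\ref{thm:main} to hypotheses that do not mention covers.

\myparagraph{Adjacent Crossings}
Suppose that only adjacent edges cross in a drawing of~$G$ on~$S$. Whether $G$ must then embed in~$S$ is a known open problem~\cite{fk,fps,sch}. Each crossing of two edges $uv$ and $vw$ determines a closed curve, its \emph{loop}, which runs from $v$ to the crossing along one edge and returns along the other.

\begin{corollary}\label{cor:adjacent}
Let $G$ be drawn on~$S$ so that only adjacent edges cross. If the loop of every crossing is null-homologous, then $G$ embeds in~$S$. This holds in particular if, for every path $uvw$ of~$G$, the cycles of $G-\{u,v,w\}$ generate~$H_1(S)$.
\end{corollary}

\begin{proof}
Every crossing class is a sum of classes of loops, so Theorem~\ref{thm:main} gives the first statement. A loop formed by $uv$ and $vw$ is disjoint from the drawing of $G-\{u,v,w\}$. Under the second hypothesis, its class is therefore orthogonal to all of $H_1(S)$, and so it is zero.
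\end{proof}

\myparagraph{Even Vertices}
The weak Hanani-Tutte theorem assumes that all vertices are even. For embeddability, it is enough that the even vertices carry the homology.

\begin{corollary}\label{cor:even}
Consider a Hanani-Tutte drawing of $G$ on~$S$. Let $W$ be the set of vertices that are even or have degree at most~$3$. If the cycles of $G[W]$ generate~$H_1(S)$, then $G$ embeds in~$S$.
\end{corollary}

\begin{proof}
We have $\Theta_v=0$ for $v\in W$. So $\Theta$ vanishes whenever one of its arguments lies in $Z(G[W])$. Given cycles $x,y,z$, we can thus add cycles of $G[W]$ to make all three null-homologous without changing $\Theta(x,y,z)$. By~\eqref{eq:identity}, this value is zero. Now apply Theorem~\ref{thm:main}.
\end{proof}

\myparagraph{Edges in Disks}
If two edges lie in a disk in~$S$, then their crossing class vanishes. Theorem~\ref{thm:main} therefore gives the following.

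\begin{corollary}\label{cor:disks}
If $G$ has a Hanani-Tutte drawing on~$S$ in which every two crossing edges lie in a disk, then $G$ embeds in~$S$.
\end{corollary}

Erickson's question, the last problem in~\cite{fk}, asks for the same conclusion when every two \emph{adjacent} edges lie in a disk. This is not enough.

\begin{proposition}\label{prop:erickson}
Let $S$ be an orientable surface of genus at least~$4$. There is a graph that does not embed in~$S$ but has a Hanani-Tutte drawing on~$S$ in which every two adjacent edges lie in a disk.
\end{proposition}

\begin{proof}
By~\cite{fk}, some graph~$G$ has a Hanani-Tutte drawing on~$S$ but no embedding in~$S$. Subdivide each edge $e=uv$ into three edges $e_u$, $m_e$, $e_v$, using one new vertex $p_{e,u}$ inside~$D_u$ and one new vertex $p_{e,v}$ inside~$D_v$. The subdivision does not embed in~$S$ either. Its only oddly crossing pairs are the pairs $m_e,m_f$ for which $e$ and $f$ crossed oddly.

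Consider such a pair, and let $v$ be the common vertex of $e$ and~$f$. Inside~$D_v$, pull a thin finger of $m_e$ over $p_{f,v}$, and a thin finger of $f_v$ over~$p_{e,v}$. No single edge separates~$D_v$, so this can be done without self-crossings. The first move changes the parities of $(m_e,m_f)$ and $(m_e,f_v)$. The second changes those of $(m_e,f_v)$ and $(e_v,f_v)$. The net effect is to move the odd parity to the adjacent pair $(e_v,f_v)$. Doing this for all such pairs gives a Hanani-Tutte drawing.

In this drawing, $e_v$ and $f_v$ lie in~$D_v$. The edges $e_v$ and $m_e$ lie in the union of $D_u$, $D_v$ and a thin strip along the original simple arc~$e$, and this union is a disk.
\end{proof}

In this example the crossing classes of all adjacent pairs vanish. So condition~(iii) of Theorem~\ref{thm:main} cannot be restricted to adjacent pairs.

\section{Conclusion}

A Hanani-Tutte drawing is a rotation system without transitivity. We have shown that the defect is governed by the homology classes of its crossings. These classes vanish in the plane, and on any other surface they vanish once the drawing remains a Hanani-Tutte drawing in the double covers. This characterizes embeddability in every closed surface by even crossings of independent edges. Does Theorem~\ref{thm:main} remain true if condition~(iii) is imposed only on independent pairs? A positive answer would remove the homological hypothesis from Corollary~\ref{cor:adjacent}.

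\appendix

\section{Proof of Lemma~\ref{lem:lift}}

The two lifts of an edge are disjoint, since edges are simple arcs. So consider distinct edges $e,f$. Fix a lift $\tilde e$ of~$e$, and let $\tilde f_0,\tilde f_1$ be the lifts of~$f$. The other lift of $e$ behaves symmetrically. Every crossing of $e$ and~$f$ lies below a crossing of $\tilde e$ with exactly one of $\tilde f_0$ and~$\tilde f_1$. We say that it \emph{belongs} to that lift.

Suppose that $e$ and $f$ share a vertex~$v$. Exactly one lift of~$f$, say~$\tilde f_0$, is adjacent to~$\tilde e$. For a crossing~$p$, consider the closed curve that runs from $v$ to $p$ along~$e$ and returns along~$f$. The crossing belongs to $\tilde f_1$ exactly if $\alpha$ takes the value~$1$ on this curve. These curves sum to $\Lambda(e,f)$. Hence $\cross(\tilde e,\tilde f_1)=\alpha(\lambda(e,f))$.

Suppose that $e$ and $f$ are independent. Then both lifts of~$f$ are independent of~$\tilde e$. Group the crossings of $e$ and $f$ into pairs. For a pair $\{p,q\}$, consider the closed curve that runs from $p$ to $q$ along~$e$ and returns along~$f$. The two crossings belong to different lifts exactly if $\alpha$ takes the value~$1$ on this curve. Again the curves sum to $\Lambda(e,f)$. Hence $\cross(\tilde e,\tilde f_0)=\cross(\tilde e,\tilde f_1)=\alpha(\lambda(e,f))$.

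These cases cover all independent pairs of the lift.\qed

\section{Proof of Lemma~\ref{lem:switch}}

Switching $e\in E_v$ changes $Q(x,y)$ by
\[
 x_e\sum_{f\in E_v\setminus\{e\}}y_f+y_e\sum_{f\in E_v\setminus\{e\}}x_f=x_ey_e+y_ex_e=0,
\]
because $x$ and $y$ have even degree at~$v$.

Switching $e$ changes whether $\{e,f,g\}$ spans a directed triangle exactly if $t_v(e,f)\ne t_v(e,g)$. Among any three edges other than~$e$, an even number of pairs $f,g$ has this property. So the diamonds are preserved.

Now let $x_i$ meet $E_v$ in $\{e_0,e_i\}$ for $i=1,2,3$. In the sum~\eqref{eq:Theta}, the triples of distinct edges with a nonzero product of coordinates are
\[
 (e_1,e_2,e_3),\quad(e_0,e_2,e_3),\quad(e_1,e_0,e_3),\quad(e_1,e_2,e_0).
\]
So $\Theta_v(x_1,x_2,x_3)$ is the parity of the number of directed triangles in $\{e_0,\dots,e_3\}$. This computation applies to the vectors $e_0+e_i\in\F^{E_v}$ whether or not they extend to cycles. For fixed~$e_0$, the vectors $e_0+e$ with $e\ne e_0$ form a basis of the even subsets of~$E_v$. Hence the diamonds determine $\Theta_v$ on even subsets, and in particular on cycles. So switching preserves~$\Theta_v$.\qed

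\end{document}
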